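\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{claim*}{Claim}
\newtheorem*{notation}{Notation}

\newcommand{\Int}{\mathrm{int}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\wB}{\widetilde{B}}
\newcommand{\heading}[1]{\par\vspace{8pt}\noindent\textbf{#1}\par\nopagebreak\vspace{8pt}}
\newcommand{\step}[1]{\par\vspace{8pt}\noindent #1\par\nopagebreak\vspace{6pt}}

\begin{document}

\title[Taut foliations in Heegaard genus two]{A short proof of Li's theorem on taut foliations in Heegaard genus two}
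\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao Li proved that a closed, orientable, irreducible 3-manifold of Heegaard genus two has a co-orientable taut foliation whenever its fundamental group is left-orderable. We give a short proof, using a Heegaard diagram with the fewest crossings and classical facts about one-relator groups.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

A foliation of a closed 3-manifold by surfaces is taut when some closed transversal passes through each leaf. The $L$-space conjecture predicts which manifolds have such a foliation.

\begin{conjecture}[\cite{BGW, J2}]
For a closed, orientable, irreducible 3-manifold, each of the following properties implies the other two.
\begin{enumerate}
\item It is not an $L$-space.
\item It has a co-orientable taut foliation.
\item Its fundamental group is left-orderable.
\end{enumerate}
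\end{conjecture}

Properties (2) and (3) hold when the first Betti number is positive \cite{Ga, BRW}, and the conjecture is a theorem for graph manifolds \cite{BC, HRRW}. In general a left order gives a foliation in the complement of a ball, as shown by Zhao \cite{Z}; see also Baik, Hensel and Wu \cite{BHW}. In Heegaard genus two, Sarah Rasmussen \cite{R} obtained a taut foliation of the whole manifold under the hypothesis that no proper subword of a relator of a minimal diagram is trivial in the group. Li removed this hypothesis.

\begin{theorem}[Li \cite{Li}]\label{Tmain}
Suppose that $M$ is a closed, orientable, irreducible 3-manifold of Heegaard genus two and that $\pi_1(M)$ is left-orderable. Then $M$ has a co-orientable taut foliation.
\end{theorem}

The purpose of this paper is to give a shorter proof. It goes as follows.

A Heegaard diagram cuts the universal cover of $M$ into balls of two kinds, and the left order assigns a height to each ball. Two balls of the same height may share faces, which we call ties. A single tie leads directly to a foliation, so the problem is to break all ties but one. The two balls of height $1$, together with the level surface between them, form a space $W$ that is homotopy equivalent to a graph with one 2-cell attached. The ties are the places where this 2-cell crosses a certain edge. If the attaching loop is reduced, a theorem of Weinbaum shows that different ties have different labels in $\pi_1(W)$. A left order on this one-relator group then breaks the ties all at once. The attaching loop can fail to be reduced only if the level surface contains a bigon. Cutting $M$ along such a bigon produces a genus-two diagram with fewer crossings, so a diagram with the fewest crossings has none.

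The framework is Li's. The branched surface and the lemmas of section~\ref{Stiles} come from \cite[sections 3 and 4]{Li}. So do two ideas from the later sections of that paper: to order a second group associated with the ties, and to isolate bigons as the obstruction. We prove everything that we need from \cite{Li}. Two steps are new, and they replace the two long arguments of that paper.

First, Li excludes bigons \cite[Proposition 6.1]{Li} by a sequence of band sums and boundary compressions, which relies on Ochiai's classification of Whitehead graphs, the hyperelliptic involution, strong irreducibility and a three-term complexity. We use one cut and count crossings. The cut is a sutured manifold decomposition in the sense of Gabai \cite{Ga}, and its effect on the diagram is modeled on Juh\'asz's surface diagrams \cite{J1}.

Second, Li breaks the ties by an induction, in which each stage uses an infinite splitting of a branched surface and an extension of boundary holonomy. We write down the final lamination directly. Ordering the balls of the universal cover is as in \cite{Z, BHW}. The combination of Weinbaum's theorem with a left order on a one-relator group is what Louder and Wilton call a stacking \cite{LW}.

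Genus two enters because the subsurfaces $A_X$ and $A_Y$ of section~\ref{Stiles} are annuli, so that $W$ has only one relator. We make no claim about higher genus.

\section{Orders, one-relator groups, branched surfaces, and diagrams}\label{Ssetup}

This section collects the background that we use.

\begin{notation}
We write $I=[0,1]$ and $G=\pi_1(M)$, and we let $G$ act on the left on the universal cover $\wM$. Foliations and laminations are only required to be continuous in the transverse direction.
\end{notation}

\heading{Left-orderable groups}

A \emph{left order} on a group is a total order invariant under left multiplication. A group is \emph{left-orderable} if it is non-trivial and has a left order. Such a group is torsion-free.

\begin{assumption}\label{Assumption}
From now on $M$ satisfies the hypotheses of Theorem~\ref{Tmain}, and a left order on $G$ is fixed. By Gabai \cite[Theorem 5.5]{Ga}, every closed, orientable, irreducible 3-manifold with positive first Betti number has a co-orientable taut foliation. We therefore assume that $H_1(M;\mathbb{Q})=0$, and hence that $H_2(M;\mathbb{Q})=0$. In particular, $G$ is not cyclic.
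\end{assumption}

\heading{One-relator groups}

\begin{theorem}\label{Tonerel}
Let $K$ be obtained from a connected countable graph by attaching one 2-cell along a non-empty, cyclically reduced, closed edge path $\omega$.
\begin{enumerate}
\item Every lift of $\omega$ to the universal cover of $K$ is an embedded circle.
\item If $\pi_1(K)$ is torsion-free, then it has a left order.
\end{enumerate}
\end{theorem}

Part (1) is Weinbaum's theorem \cite{W} that no proper non-empty subword of a cyclically reduced relator is trivial in a one-relator group. Part (2) combines two theorems: torsion-free one-relator groups are locally indicable \cite{Br, Ho}, and locally indicable groups have left orders \cite{BH}. These results are usually stated for a finite wedge of circles. To obtain the form above, note that $\pi_1(K)$ is the increasing union of the groups of the finite connected subcomplexes containing the 2-cell, and that each of these groups is a free factor. Identifying all vertices of such a subcomplex keeps $\omega$ cyclically reduced and only adds a free group as a free factor.

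We will verify the hypothesis of (2) with the following fact, which goes back to Papakyriakopoulos \cite{Pa}.

\begin{lemma}\label{Ltorsion}
Every connected subpolyhedron of $\wM$ has torsion-free fundamental group.
\end{lemma}
\begin{proof}
If not, some compact subpolyhedron has torsion in its fundamental group, and so does its regular neighborhood $N$. By the prime decomposition and the sphere theorem, $N$ has a closed connected summand $P$ with non-trivial finite fundamental group; see \cite[Chapter 9]{He}. Thus $P$ minus some balls embeds in $\wM$. By van Kampen's theorem $\pi_1(P)$ injects into $\pi_1(\wM)=1$, a contradiction.
\end{proof}

\heading{Branched surfaces}

We use the standard terminology of \cite{GO}. A branched surface $B$ has a neighborhood $N(B)$ fibered by intervals. The boundary of $N(B)$ consists of a horizontal part, transverse to the fibers, and a vertical part, tangent to them. A surface or lamination in $N(B)$ transverse to the fibers is \emph{carried} by $B$. It \emph{passes through} a sector if it meets the fibers over the interior of that sector, and it is \emph{fully carried} if it meets every fiber.

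\heading{Heegaard diagrams}

A genus-two diagram of $M$ consists of a Heegaard splitting $M=\cU\cup_S\cV$, disks $U_1,U_2$ that cut $\cU$ into a ball, and disks $V_1,V_2$ that cut $\cV$ into a ball. The curves $u_i=\partial U_i$ are assumed transverse to the curves $v_j=\partial V_j$. Their intersection points are the \emph{crossings}. The crossings divide the curves into \emph{$u$-edges} and \emph{$v$-edges}, and the curves divide $S$ into \emph{regions}.

We fix a diagram with the fewest crossings among all genus-two diagrams of $M$. The minimum is taken over all splittings.

\begin{lemma}\label{Ldiagram}
The diagram has the following properties.
\begin{enumerate}
\item Every region is a disk. In particular, every curve contains a crossing.
\item In the four-holed sphere obtained by cutting $S$ along $u_1\cup u_2$, no $v$-edge has both ends on the same boundary circle. The same holds with $u$ and $v$ exchanged.
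\end{enumerate}
\end{lemma}
\begin{proof}
A region that is not a disk contains a simple closed curve that is essential in $S$ and misses all four curves. This curve bounds a disk in each handlebody. The resulting sphere separates $M$, since $H_2(M;\mathbb{Q})=0$, so it expresses $M$ as a connected sum of two manifolds with genus-one splittings. Then $G$ is a free product of two finite cyclic groups, which is impossible for a left-orderable group.

For (2), denote the boundary circles by $u_1^\pm,u_2^\pm$, and suppose that a $v$-edge $e$ has both ends on $u_1^+$. A regular neighborhood of $u_1^+\cup e$ has two boundary curves other than $u_1^+$. One of them, say $u'$, separates $u_1^+$ from $u_1^-$. It bounds a disk in $\cU$ which, together with $U_2$, cuts $\cU$ into a ball. The curve $u'$ consists of a parallel copy of $e$ and a parallel copy of an arc of $u_1$, and it has no crossings corresponding to the ends of $e$. Replacing $u_1$ by $u'$ therefore reduces the number of crossings, a contradiction.
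\end{proof}

\section{Order the tiles of the universal cover}\label{Stiles}

Let $B=S\cup U_1\cup U_2\cup V_1\cup V_2$, and let $\wB$ be its preimage in $\wM$. The closures of the components of $\wM\setminus\wB$ are called \emph{tiles}. There are $\cU$-tiles and $\cV$-tiles, and $G$ acts simply transitively on the tiles of each kind. A \emph{face} is the closure of a lift of a region or of one of the four disks. A \emph{cell} is a tile, a face, a lifted edge, or a lifted crossing, which we call a vertex.

The two sides of a lift of $U_i$ lie in different tiles. Otherwise one of the two standard generators of $\pi_1(\cU)$ would be trivial in $G$, and $G$ would be cyclic. The same holds for $V_j$. Hence three distinct tiles meet along each edge, four distinct tiles meet at each vertex, and any two of these tiles share exactly one face there. It follows that every cell is an embedded closed ball, and that the frontier of any union of tiles is a surface without boundary.

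Choose a $\cU$-tile $X$ and define the \emph{height} of $gX$ to be $g\in G$. Define the height of a $\cV$-tile to be the least height of a $\cU$-tile adjacent to it. Since the order is left-invariant, translation by $g$ multiplies heights on the left by $g$. So there is exactly one $\cV$-tile $Y$ of height $1$, and $gY$ has height $g$.

Order all tiles by height, declaring in addition that $gY<gX$. This is a $G$-invariant total order in which $X$ is the immediate successor of $Y$. Every $\cV$-tile is lower than all the $\cU$-tiles adjacent to it.

Co-orient each face from its lower tile to its upper tile. These co-orientations descend to $B$ and make it a branched surface, whose sectors are the regions and the four disks. Explicitly, suppose that $T_1<T_2<T_3$ are the tiles around an edge, and write $\sigma_{ij}$ for the face between $T_i$ and $T_j$ at that edge. Then the lower sheet $\sigma_{12}$ and the upper sheet $\sigma_{23}$ merge into $\sigma_{13}$. In particular, for any tile $T$, the frontier of the union of all tiles $T'\ge T$ is carried by $\wB$.

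\begin{lemma}\label{Lclosed}
A closed surface carried by $B$ passes through every region. A closed surface carried by $\wB$ passes through some lift of every region.
\end{lemma}
\begin{proof}
Give each sector of $B$ a weight equal to the number of sheets of the surface over it, or over all its lifts. The weights define a 2-cycle in $M$. The weight of $U_i$ or $V_j$ is the intersection number of this cycle with a dual loop in the corresponding handlebody. It is zero because $H_2(M;\mathbb{Q})=0$. Hence adjacent regions have equal weights, and this common weight is positive.
\end{proof}

The tile $X$ has two faces over each $U_i$. The co-orientation points out of $X$ along one of them and into $X$ along the other. Call the two faces along which it points out the \emph{caps} of $X$. The rest of the sphere $\partial X$ is an annulus $A_X$, and $X$ meets the lower tiles exactly in $A_X$. Similarly, the two faces $\Delta_1,\Delta_2$ along which the co-orientation points into $Y$ are the \emph{caps} of $Y$. The rest of $\partial Y$ is an annulus $A_Y$, and $Y$ meets the higher tiles exactly in $A_Y$.

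By the definition of height, $X$ and $Y$ are adjacent. So $X\cap Y=A_X\cap A_Y$ is a union of disjoint faces $s_1,\dots,s_k$, with $k\ge1$. We call these faces the \emph{ties}.

\begin{lemma}\label{Lsquare}
Each tie is a quadrilateral. Its $u$-edges lie on the two different components of $\partial A_X$, and its $v$-edges lie on the two different components of $\partial A_Y$.
\end{lemma}
\begin{proof}
The third tile at a $u$-edge of a tie $s$ is a $\cU$-tile adjacent to $Y$. It is higher than $Y$, hence higher than $X$, so the edge lies on a cap of $X$. Likewise each $v$-edge of $s$ lies on a cap of $Y$. Thus the $v$-edges of $s$ are disjoint arcs properly embedded in $A_X$, and by Lemma~\ref{Ldiagram}(2) each of them joins the two components of $\partial A_X$. The disk $s$ is one of the pieces into which these arcs cut $A_X$, so it is a quadrilateral spanning $A_X$. By symmetry it also spans $A_Y$.
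\end{proof}

\begin{lemma}\label{Lfoliation}
Suppose that $B$ carries a lamination $\lambda$ that passes through every sector except the image of one tie $s$. Then $M$ has a co-orientable taut foliation.
\end{lemma}
\begin{proof}
Since $Y$ and $X$ are consecutive tiles, $s$ is one of the two merging sheets at each of its edges. Deleting the interior of its image from $B$ therefore leaves a branched surface $B'$, which fully carries $\lambda$.

The exterior $E$ of $N(B')$ is the ball obtained by gluing $X$ to $Y$ along $s$ alone. By Lemma~\ref{Lsquare}, the upper horizontal boundary of $E$ consists of the two caps of $X$ joined by the band $A_Y\setminus s$, so it is a disk. The lower horizontal boundary consists of the two caps of $Y$ joined by the band $A_X\setminus s$, so it is also a disk. Hence $E=D^2\times I$, with vertical boundary $\partial D^2\times I$.

The fibers of $N(B')$ thus extend across $E$, and every complementary region of $\lambda$ is an interval bundle. These bundles are products because $B'$ is co-oriented. Filling them with product foliations extends $\lambda$ to a co-oriented foliation of $M$, each leaf of which is homeomorphic to a leaf of $\lambda$. By Lemma~\ref{Lclosed}, no leaf is compact. A non-compact leaf in a closed manifold meets a closed transversal, so the foliation is taut.
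\end{proof}

\section{Break the ties}\label{Sties}

In this section we distinguish the ties by elements of a group with a left order. We use one proposition whose proof is given in section~\ref{Sbigon}.

Let $\Sigma$ be the frontier of the union of all tiles $T\ge X$. Since $Y$ and $X$ are consecutive, $\Sigma$ contains both $A_X$ and $A_Y$. By Lemma~\ref{Lsquare}, these two annuli cross each other in the quadrilaterals $s_1,\dots,s_k$. Choose core circles $c_X\subset A_X$ and $c_Y\subset A_Y$ that meet each tie in a single arc each, the two arcs crossing once at the center of the tie.

\begin{definition}
A \emph{bigon} is an embedded disk in $\Sigma$ that is bounded by an arc of $c_X$ and an arc of $c_Y$, and that occupies just one of the four quadrants at each of its two corners.
\end{definition}

\begin{proposition}\label{Pbigon}
There is no bigon.
\end{proposition}

Let $W$ be the component of $\Sigma\cup X\cup Y$ that contains $X\cup Y$. Let $\widehat W$ be its universal cover, with deck group $\Pi\cong\pi_1(W)$.

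\begin{lemma}\label{Lties}
The group $\Pi$ has a left order. In $\widehat W$, a lift of $X$ and a lift of $Y$ share at most one face.
\end{lemma}
\begin{proof}
Let $\Sigma'$ be the frontier of the union of all tiles $T\ge Y$. It is obtained from $\Sigma$ by replacing $A_Y$ with the caps $\Delta_1$ and $\Delta_2$. Let $F$ be the union of the one or two components of $\Sigma'$ that contain these caps. Then $W=F\cup Y\cup X$, where $Y$ is a 1-handle attached to $F$ along $\Delta_1\cup\Delta_2$, and $X$ is a 2-handle attached to $F\cup Y$ along $A_X$.

No translate of a tie lies in $\Sigma'$, since the tiles $gY$ and $gX$ always lie on the same side of $\Sigma'$. By Lemma~\ref{Lclosed}, each component of $F$ is non-compact, and so is homotopy equivalent to a countable graph. Collapse the 1-handle $Y$ to an edge $e$, and hence each cap $\Delta_i$ to a vertex. Then $F\cup Y$ becomes homotopy equivalent to a graph containing $e$, and $W$ to this graph with one 2-cell attached along $c_X$.

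The curve $c_X$ runs over the 1-handle once in each tie. The rest of $c_X$ consists of $k$ disjoint arcs properly embedded in $F\setminus\Int(\Delta_1\cup\Delta_2)$. Each of the circles $\partial\Delta_1$ and $\partial\Delta_2$ contains exactly $k$ endpoints of these arcs.

\begin{claim*}
If one of these arcs has both ends on the same cap, then closing it up inside that cap gives an essential loop in $F$.
\end{claim*}

Suppose that the claim fails for an arc $\alpha$ with both ends on $\Delta_1$, say. A null-homotopic simple closed curve in a surface bounds a disk. So $\alpha$ and an arc of $\partial\Delta_1$ bound a disk $D_0\subset F$ whose interior misses $\Delta_1$.

If $D_0$ misses $\Delta_2$, then $D_0\subset\Sigma$. Enlarging $D_0$ across $A_Y$ as far as $c_Y$ gives a bigon, contrary to Proposition~\ref{Pbigon}.

Otherwise $D_0$ contains $\Delta_2$, together with every arc that has an end on $\Delta_2$. These arcs cannot all run to $\Delta_1$, because they would use all $k$ endpoints on $\partial\Delta_1$ and leave none for $\alpha$. So one of them has both ends on $\Delta_2$. With an arc of $\partial\Delta_2$, it bounds a disk in $\Int(D_0)$ whose interior misses both caps. This disk also enlarges to a bigon, and the claim follows.

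Now tighten each of the $k$ arcs to a reduced edge path, keeping its endpoints fixed. By the claim, the path between a passage over $e$ and an immediately following passage in the opposite direction is never empty. We thus obtain a cyclically reduced attaching loop $\omega$ that still crosses $e$ once for each tie.

By Lemma~\ref{Ltorsion} and Theorem~\ref{Tonerel}(2), $\Pi$ has a left order. By Theorem~\ref{Tonerel}(1), a lift of $\omega$ crosses each lift of $e$ at most once. Equivalently, a lift of $c_X$ runs over each lift of $Y$ at most once, which is the second assertion.
\end{proof}

Fix a left order on $\Pi$, and choose lifts $\widehat X$ and $\widehat Y$ of $X$ and $Y$ to $\widehat W$. The lift of $s_i$ contained in $\widehat X$ lies in $\pi_i\widehat Y$ for a unique $\pi_i\in\Pi$. By Lemma~\ref{Lties}, the elements $\pi_1,\dots,\pi_k$ are distinct. Number the ties so that $\pi_1$ is the least of them. Replacing $\widehat X$ by $\pi_1^{-1}\widehat X$ replaces each $\pi_i$ by $\pi_1^{-1}\pi_i$, so we may assume that
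\begin{equation}\label{Eties}
\pi_1=1\qquad\text{and}\qquad \pi_i>1\quad\text{for } i\ge2.
\end{equation}

\section{Construct the lamination}\label{Slam}

We now combine the orders on $G$ and $\Pi$ to build the lamination required by Lemma~\ref{Lfoliation}.

For a cell $c\subset W$, let $P(c)$ be the set of its lifts to $\widehat W$. The group $\Pi$ acts simply transitively on $P(c)$. Order $P(c)$ by declaring $p<\pi p$ whenever $\pi>1$. If $c\subset c'\subset W$, then each lift of $c'$ contains exactly one lift of $c$. This identification of $P(c')$ with $P(c)$ commutes with $\Pi$, so it preserves the orders.

For an arbitrary cell $c$ of $\wM$, set
\[
L(c)=\{(g,p): g\in G,\ \ g^{-1}c\subset W,\ \ p\in P(g^{-1}c)\}.
\]
Give this countable set the lexicographic order, comparing $g$ first. For $h\in G$, the map $(g,p)\mapsto(hg,p)$ is an order isomorphism from $L(c)$ to $L(hc)$.

\begin{lemma}\label{Lconvex}
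If $c\subset c'$, then the identifications above make $L(c')$ a convex subset of $L(c)$.
\end{lemma}
\begin{proof}
The cell $g^{-1}c'$ lies in $\Sigma\cup X\cup Y$ exactly when $c'$ lies both in a tile of height at most $g$ and in a tile of height at least $g$. The elements $g$ with this property form an interval $J$ in $G$. Since $W$ is a component of $\Sigma\cup X\cup Y$, for $g\in J$ we have $g^{-1}c'\subset W$ if and only if $g^{-1}c\subset W$. So $L(c')$ consists of the pairs $(g,p)\in L(c)$ with $g\in J$.
\end{proof}

Give each tile $T$ a \emph{mark} $m(T)\in L(T)$ by setting
\[
m(gX)=(g,\widehat X),\qquad m(gY)=(g,\widehat Y).
\]
We regard $m(T)$ as an element of $L(c)$ for every cell $c\subset T$. Let $\sigma$ be a face with lower tile $T$ and upper tile $T'$. Then
\begin{equation}\label{Emarks}
m(T)\le m(T')\ \text{ in }L(\sigma),\quad\text{with equality if and only if }\sigma\in G\cdot s_1.
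\end{equation}
Indeed, if $T$ and $T'$ have different heights, then the first coordinates give a strict inequality. If they have the same height, then $\sigma$ is a translate of a tie, and \eqref{Emarks} follows from \eqref{Eties}.

\begin{lemma}\label{Llam}
The branched surface $B$ carries a lamination that passes through every sector except the image of $s_1$.
\end{lemma}
\begin{proof}
For a face $\sigma$ with lower tile $T$ and upper tile $T'$, let $C(\sigma)$ be the set of initial segments of $L(\sigma)$ that contain $m(T)$ and do not contain $m(T')$. It is totally ordered by inclusion. By \eqref{Emarks}, it is empty exactly when $\sigma$ is a translate of $s_1$.

The set $C(\sigma)$ is order isomorphic to a compact subset of $\mathbb{R}$. To see this, choose an injection $n\colon L(\sigma)\to\mathbb{N}$ and send an initial segment $A$ to $\sum_{l\in A}2^{-n(l)}$. This map is strictly increasing, and it is continuous on the closed subset $C(\sigma)$ of $\{0,1\}^{L(\sigma)}$.

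Let $c$ be an edge or vertex of $\sigma$. By Lemma~\ref{Lconvex}, we can identify $C(\sigma)$ with the set of initial segments of $L(c)$ that contain $m(T)$ and do not contain $m(T')$. At an edge with tiles $T_1<T_2<T_3$ we have $m(T_1)\le m(T_2)\le m(T_3)$, and therefore
\[
C(\sigma_{13})=C(\sigma_{12})\sqcup C(\sigma_{23}),
\]
with the first set below the second. At a vertex $c$, these identifications are compatible, because all six sets consist of initial segments of the single ordered set $L(c)$. Everything is $G$-equivariant, and $G$ acts freely on cells, so the sets and their identifications descend to $B$.

Now glue the products $\sigma\times C(\sigma)$, one for each sector of $B$, along the edges by these identifications. The result is a compact laminated space. To place it in $N(B)$, we need order-preserving embeddings of the sets $C(\sigma)$ in the fibers that vary continuously and agree along the edges. The order-preserving embeddings of a compact subset of $\mathbb{R}$ in an interval form a convex set. So we can choose the embeddings first over the crossings, then over the edges, and finally over the sectors. The image is the required lamination.
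\end{proof}

Theorem~\ref{Tmain} follows from Lemmas~\ref{Llam} and~\ref{Lfoliation}. It remains to prove Proposition~\ref{Pbigon}.

\section{Bigons}\label{Sbigon}

Suppose that $D\subset\Sigma$ is a bigon, with sides $a\subset c_X$ and $b\subset c_Y$. Its corners $z$ and $w$ are the centers of two ties. We will find a genus-two diagram of $M$ with fewer crossings than the fixed one. The crossings of a diagram correspond to the orbits joining the saddles of a gradient-like flow. Cutting along $D$ will destroy at least one of these orbits and create none.

\step{Step 1. Choose a flow transverse to $B$.}

Regard $\cU$ as a 3-handle together with two thin 2-handles $D^2\times[-1,1]$. Let $r$ be the radial coordinate on $D^2$, and let $t$ be the second coordinate. Arrange that $U_i$ is the disk $t=1/2$ in the $i$-th handle, co-oriented by increasing $t$. Take the standard gradient-like vector field on $\cU$: it points inward along $S$, it equals $-r\partial_r+t\partial_t$ on each 2-handle, and in the 3-handle it flows to a sink $x$. Use the same model on $\cV$, with the flow and the co-orientations reversed.

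The resulting flow on $M$ has a source $y$, two saddles of index one, two saddles of index two, and the sink $x$. Every non-constant orbit runs from a zero to a zero of higher index. The flow crosses every sector of $B$ in the positive direction, so we may take the fibers of $N(B)$ to be orbit segments. We lift the flow to $\wM$. The model has the following two properties.

\begin{enumerate}[(i)]
\item An orbit entering $X$ through $A_X$ stays in $X$ and converges to the sink, unless it enters through one of the two thin collars of $\partial A_X$ given by $\partial D^2\times[0,1/2]$. Likewise, an orbit leaving $Y$ through $A_Y$, outside two thin collars of $\partial A_Y$, has come directly from the source in $Y$. We may assume that $c_X$ and $c_Y$ miss the respective collars.
\item The stable disks of the index-two saddles meet $S$ in parallel copies of the $u_i$, on their negative sides. The unstable disks of the index-one saddles meet $S$ in parallel copies of the $v_j$, on their positive sides. So the orbits joining two saddles, which we call \emph{connections}, correspond bijectively to the crossings. A connection passes through each tie near each of its four corners.
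\end{enumerate}

The bigon contains a full quarter of the tie centered at $z$. By (ii), it meets a connection.

\step{Step 2. Embed the bigon in $M$.}

The translate $gD$ lies in $g\Sigma$, which is the frontier of the union of all tiles $T\ge gX$. Only finitely many translates of $D$ meet a given face. Push the translates off one another along the fibers of $N(\wB)$, equivariantly, stacking them in increasing order of $g$. This is consistent with the branching. Indeed, at an edge with tiles $T_1<T_2<T_3$, the surface $g\Sigma$ uses the lower sheet $\sigma_{12}$ when $T_1<gX\le T_2$, and it uses the upper sheet $\sigma_{23}$ when $T_2<gX\le T_3$.

The translates are now disjoint, so $D$ projects to an embedded disk in $M$ transverse to the flow. We still call it $D$. It still meets a connection, since points have only moved along orbits.

A face in $A_X$ lies in $g\Sigma$ only if $g\le1$, and a face in $A_Y$ lies in $g\Sigma$ only if $g\ge1$. Thus $D$ is the top sheet of the stack near $a$ and the bottom sheet near $b$. Combining this with (i), we obtain:
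\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item The forward orbit of any point of $D$ near $a$ converges to $x$ without meeting $D$ again. The backward orbit of any point of $D$ near $b$ converges to $y$ without meeting $D$ again. Near $z$ and $w$, both statements hold.
\end{enumerate}

\step{Step 3. Cut along the bigon.}

Take small balls $Q_x$ and $Q_y$ about $x$ and $y$, with boundaries transverse to the flow. Join them by two thin tubes of orbit segments, around the orbits through $z$ and $w$. The union $Q$ of the balls and tubes is a solid torus. By (iii), it meets $D$ only in small neighborhoods of the two corners. Remove these neighborhoods from $D$.

Next slide a collar of $\partial D$ along the orbits, moving $a$ forward to $\partial Q_x$ and $b$ backward to $\partial Q_y$, and interpolating near the two tubes. Sliding along orbits preserves transversality, and by (iii) the disk remains embedded. Now $D$ is properly embedded in $M\setminus\Int(Q)$. Its boundary consists of $a$, $b$, and one arc along each tube, so it is a longitude of $Q$.

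Let $M'$ be obtained by cutting $M\setminus\Int(Q)$ along $D$. The union of $Q$ with a neighborhood of $D$ is a ball, so $M'$ is homeomorphic to $M$ minus an open ball. The flow meets $\partial M'$ as follows.
\begin{itemize}
\item The part of $\partial Q_y$ outside the tubes is an annulus, which $b$ cuts into a disk. The positive side of $D$ is joined to this disk along one copy of $b$. Together they form a disk $R_-$, along which the flow enters $M'$.
\item In the same way, the remainder of $\partial Q_x$ and the negative side of $D$ form a disk $R_+$, along which the flow leaves $M'$.
\item Along the other copies of $a$ and $b$, the disks $R_-$ and $R_+$ meet in convex creases. The rest of $\partial M'$ comes from the tubes and consists of orbit segments running from $R_-$ to $R_+$.
\end{itemize}
Remove the very short orbit segments next to the two creases. Then $\partial M'$ is the union of $R_-$, $R_+$, and an annulus of orbit segments joining them.

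\step{Step 4. Count the crossings.}

The only zeros of the flow in $M'$ are the four saddles. Each orbit in $M'$ is part of an orbit in $M$. So it begins on $R_-$ or at a saddle, and it ends on $R_+$ or at a saddle. The orbits in $M'$ joining two saddles are exactly the connections that miss $D$.

We now apply the usual construction of a Heegaard diagram from a gradient-like flow. Let $H_-$ be a neighborhood of the union of $R_-$ with the stable arcs of the index-one saddles, chosen so that its frontier $S'$ in $M'$ is transverse to the flow. Then $H_-$ is $R_-\times I$ with two 1-handles attached. Every orbit leaving $S'$ ends on $R_+$ or at an index-two saddle. So the flow identifies the rest of $M'$ with $R_+\times I$ with two 1-handles attached, whose cocores are the stable disks of the index-two saddles.

Recover $M$ by gluing in a ball $D^2\times I$, with $D^2\times\partial I$ attached to $R_-\cup R_+$. Since $R_\pm$ are disks, $S'\cup(D^2\times\{1/2\})$ is a genus-two Heegaard surface of $M$. The unstable disks of the index-one saddles and the stable disks of the index-two saddles cut the two handlebodies into balls. Their boundaries cross transversely, once for each connection that misses $D$.

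By (ii), the fixed diagram has one crossing for each connection, and at least one connection meets $D$. So the new diagram has fewer crossings. This contradicts the choice made in section~\ref{Ssetup}, and completes the proofs of Proposition~\ref{Pbigon} and Theorem~\ref{Tmain}. \qed

\begin{thebibliography}{HRRW}

\bibitem[BHW]{BHW} H. Baik, S. Hensel and C. Wu, \emph{Foliations from left orders}, arXiv:2108.09694.

\bibitem[BC]{BC} S. Boyer and A. Clay, \emph{Foliations, orders, representations, L-spaces and graph manifolds}, Adv. Math. \textbf{310} (2017), 159--234.

\bibitem[BGW]{BGW} S. Boyer, C. McA. Gordon and L. Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. \textbf{356} (2013), 1213--1245.

\bibitem[BRW]{BRW} S. Boyer, D. Rolfsen and B. Wiest, \emph{Orderable 3-manifold groups}, Ann. Inst. Fourier \textbf{55} (2005), 243--288.

\bibitem[Br]{Br} S. D. Brodskii, \emph{Equations over groups, and groups with one defining relation}, Siberian Math. J. \textbf{25} (1984), 235--251.

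\bibitem[BH]{BH} R. G. Burns and V. W. D. Hale, \emph{A note on group rings of certain torsion-free groups}, Canad. Math. Bull. \textbf{15} (1972), 441--445.

\bibitem[Ga]{Ga} D. Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. \textbf{18} (1983), 445--503.

\bibitem[GO]{GO} D. Gabai and U. Oertel, \emph{Essential laminations in 3-manifolds}, Ann. of Math. \textbf{130} (1989), 41--73.

\bibitem[HRRW]{HRRW} J. Hanselman, J. Rasmussen, S. D. Rasmussen and L. Watson, \emph{L-spaces, taut foliations, and graph manifolds}, Compos. Math. \textbf{156} (2020).

\bibitem[He]{He} J. Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem[Ho]{Ho} J. Howie, \emph{On locally indicable groups}, Math. Z. \textbf{180} (1982), 445--461.

\bibitem[J1]{J1} A. Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. \textbf{12} (2008), 299--350.

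\bibitem[J2]{J2} A. Juh\'asz, \emph{A survey of Heegaard Floer homology}, in: New ideas in low dimensional topology, World Scientific, 2015.

\bibitem[Li]{Li} T. Li, \emph{Taut foliations of 3-manifolds with Heegaard genus 2}, Duke Math. J. \textbf{173} (2024), 1427--1475. Numbering refers to arXiv:2202.00737.

\bibitem[LW]{LW} L. Louder and H. Wilton, \emph{Stackings and the $W$-cycles conjecture}, Canad. Math. Bull. \textbf{60} (2017).

\bibitem[Pa]{Pa} C. D. Papakyriakopoulos, \emph{On Dehn's lemma and the asphericity of knots}, Ann. of Math. \textbf{66} (1957), 1--26.

\bibitem[R]{R} S. D. Rasmussen, \emph{Taut foliations from left orders, in Heegaard genus two}, lecture slides, October 2020. See also the Oberwolfach abstract discussed in \cite{Li}.

\bibitem[W]{W} C. M. Weinbaum, \emph{On relators and diagrams for groups with one defining relation}, Illinois J. Math. \textbf{16} (1972), 308--322.

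\bibitem[Z]{Z} B. Zhao, \emph{Left orderability, foliations, and transverse $(\pi_1,\mathbb{R})$ structures for 3-manifolds with sphere boundary}, arXiv:2107.09272.

\end{thebibliography}

\end{document}
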